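\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cf}{\mathrm{CF}}
\newcommand{\cl}{\mathrm{cl}_{\F_2}}
\newcommand{\Spec}{\mathrm{Spec}}

\title[Lagrangian intersections via slit cylinders]{Lagrangian intersections and the spectral norm via slit Floer cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alizadeh, Atallah and Cant proved a cup-length estimate for the action values of a closed Lagrangian $L$ under a Hamiltonian diffeomorphism of spectral norm less than the bubbling threshold $\hbar(L)$. We give a short proof of their theorem, valid in every semipositive convex-at-infinity symplectic manifold. One starts from a Floer cylinder through a point of $L$ and opens the point into a slit with boundary on $L$. Only the usual Floer equation appears; no product structure or Hamiltonian connection is needed.
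\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $L$ be a closed connected Lagrangian in a connected symplectic manifold $(W,\omega)$ of dimension $2n\ge2$, and let $\phi$ be the time-one map of a compactly supported Hamiltonian isotopy $\phi_t$. Arnol'd's conjectures predict that, in favourable cases, the topology of $L$ forces $\phi(L)\cap L$ to be large. For instance, if $W$ is closed and $\omega$ vanishes on $\pi_2(W,L)$, the intersection has more than $\cl(L)$ points \cite{Flo89a,Hof88}. Here the \emph{cup-length} $\cl(L)$ is the largest number of positive-degree classes in $H^*(L;\F_2)$ with non-zero product.

A general Lagrangian can be displaced, so one has to assume that $\phi$ is small. The relevant threshold is:
\[
\hbar(L)=\sup_J\hbar(J,L),
\]
where $J$ runs over the $\omega$-tame almost complex structures of bounded geometry, and $\hbar(J,L)>0$ is the least area of a non-constant $J$-holomorphic sphere or disk with boundary on $L$. Chekanov \cite{Che98} proved that displacing $L$ requires Hofer norm at least $\hbar(L)$. Cup-length estimates for small Hofer norm were obtained by Schwarz \cite{Sch98} and Liu \cite{Liu05}.

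The Hofer norm dominates the \emph{spectral norm} \cite{Sch00,Oh05,FS07}:
\[
\gamma(\phi)=\inf_{\phi_1=\phi}\gamma(\phi_t),\qquad \gamma(\phi_t)=-c(1,\phi_t)-c(1,\phi_t^{-1}),
\]
where $c(1,\phi_t)$ is the spectral invariant of the unit; see \S\ref{sec:floer}. Kislev and Shelukhin \cite{KS21} extended Chekanov's theorem to $\gamma$ on closed semipositive manifolds, and suggested that a cup-length estimate should hold as well; see \cite{Gon21,CZ24} for related results. Such an estimate was established by Alizadeh, Atallah and Cant \cite{AAC23}. The purpose of this paper is to give a simpler proof of it.

\subsection{Main results}
Let $W$ be semipositive and convex-at-infinity, possibly closed. Write $\cA_{\phi_t}$ for the action functional on capped paths with endpoints on $L$; see \S\ref{sec:action}.

\begin{theorem}[{\cite[Theorem 1.1]{AAC23}}]\label{thm:main}
If $\gamma(\phi)<\hbar(L)$, then $\phi(L)$ meets $L$. If in addition the intersection points are isolated, and $\phi_t$ is any Hamiltonian isotopy as above, then some interval of length $\gamma(\phi)$ contains $\cl(L)+1$ distinct critical values of $\cA_{\phi_t}$.
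\end{theorem}

If $\omega(\pi_2(W,L))=\rho_L\Z$ with $\rho_L>0$, then $\rho_L\le\hbar(L)$, and a chord has at most one action value in an interval shorter than $\rho_L$. As in \cite{AAC23}, one concludes:

\begin{cor}
For such $L$, if $\gamma(\phi)<\rho_L$ then $\#(\phi(L)\cap L)\ge\cl(L)+1$.
\end{cor}

\subsection{Proof overview}
\subsubsection{The slit cylinder}
Arrange that the Hamiltonian $H_t$ generating $\phi_t$ vanishes for $t$ near $0\in\R/\Z$. Cut the cylinder $\R\times\R/\Z$ along $[-R,R]\times\{0\}$, and consider solutions of Floer's equation which send both sides of the cut to $L$; see Figure \ref{fig:slit}. At the two ends, insert cocycles which nearly realize $c(1,\phi_t)$ and $c(1,\phi_t^{-1})$. The energy is then at most $\gamma(\phi_t)$, up to a small error, so nothing bubbles. At $k=\cl(L)$ points of the slit, impose incidence with cycles in $L$ whose intersection number is odd.

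For $R=0$ one is counting Floer cylinders through a point, and the count is odd. Hence there are solutions for large $R$. Over the slit these are long Floer strips, and the action drops at each of the $k$ marked points.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dashed] (-5,0)--(5,0) (-5,1.3)--(5,1.3);
\draw[line width=1.6pt] (-2.6,0)--(2.6,0) (-2.6,1.3)--(2.6,1.3);
\node[above] at (0,1.3) {$L$};
\foreach \x/\n in {-1.3/1,0/2,1.3/3} {\fill (\x,0) circle (2.4pt) node[below] {$z_{\n}$};}
\node[below] at (-2.6,0) {$-R$};
\node[below] at (2.6,0) {$R$};
\node at (0,0.65) {$\bd_su+J(\bd_tu-X_{H})=0$};
\node[left] at (-5,0.65) {$y(-t)$};
\node[right] at (5,0.65) {$x(t)$};
\end{tikzpicture}
\caption{The slit cylinder $\Sigma_R$. The dashed edges are identified, and the thick edges are mapped to $L$.}
\label{fig:slit}
\end{figure}

\subsubsection{Relation to earlier arguments}
A slit cylinder is conformally a twice-punctured disk. The idea of inserting two unit cocycles into such a disk, with incidence conditions on the boundary, is due to \cite{AAC23}, building on \cite{KS21}. There the count is evaluated by factoring it through the pair-of-pants product and an augmentation on a third Floer complex, and by proving that both operations respect units. The deformation to long strips requires a family of flat Hamiltonian connections with prescribed monodromy. The slit makes all of these steps unnecessary. The equation does not depend on $R$, its energy identity is the usual one, and the passage from $R=0$ to $R>0$ is given by the substitution $z\mapsto\sqrt{z^2-R^2}$.

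Several other ingredients have precedents. Oh \cite[Theorem 5.4]{Oh05} used Floer cylinders through a point to bound $\gamma$ from below; we count them by the capping argument of \cite{PSS96}. Slit domains relating open and closed strings appear in the work of Albers \cite{Alb08} and of Abbondandolo and Schwarz \cite{AS10}. Extracting action values from long strips is the classical method of \cite{Hof88,Flo89a,Sch98}.

\section{Slit cylinders in convex-at-infinity symplectic manifolds}

\subsection{Convex ends and the action functional}\label{sec:action}
\emph{Convex-at-infinity} means that $W$ is the union of a compact domain $\Omega$ and a possibly empty end $\bd\Omega\times[1,\infty)$, on which $\omega=\d(r\alpha)$ for a contact form $\alpha$. One may enlarge $\Omega$ by the Liouville flow, and we assume that its interior contains $L$ and the support of $\phi_t$. An $\omega$-tame $J$ is of \emph{contact type} if, on the end, it is compatible and Liouville-invariant and $\d r\circ J=-r\alpha$. We use the metric $|v|^2=\omega(v,Jv)$. \emph{Semipositive} means that no sphere has $\omega>0$ and $3-n\le c_1<0$.

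Let $H$ generate $\phi_t$, with the convention $\omega(\cdot,X_H)=\d H$. It is normalized to have mean zero if $W$ is closed, and to vanish on a chosen component of the end otherwise. Let $x$ be a loop, or a path with endpoints on $L$. A \emph{capping} $\hat x$ is a homotopy from a constant to $x$ through such loops or paths, and the action is:
\[
\cA_H(x,\hat x)=\int_0^1H_t(x(t))\,\d t-\int\hat x^*\omega .
\]
On paths this is the functional $\cA_{\phi_t}$. Its set of critical values is denoted $\Spec(H)$. Chords correspond to points of $L\cap\phi^{-1}(L)$, and each chord which admits a capping contributes one coset of $\Gamma=\omega(\pi_2(W,L))$ to $\Spec(H)$.

\subsection{Analytic background}
Floer's equation for a Hamiltonian $K=K_{s,t}$, and the energy of a solution, are:
\begin{equation}\label{eq:floer}
\bd_su+J(u)(\bd_tu-X_K(u))=0,\qquad E(u)=\int|\bd_su|^2\,\d s\,\d t.
\end{equation}
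We use the following foundational results.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:mono} \emph{Monotonicity} \cite[\S4.3]{Sik94}. In a tame manifold of bounded geometry there are constants $C,\rho_0>0$ with the following property. A non-constant compact connected holomorphic curve through the center of a ball of radius $\rho\le\rho_0$, with no boundary in the ball, has area at least $C\rho^2$ in the ball.

\item\label{A:max} \emph{Maximum principle} \cite[\S3]{Sei08}. Let $J$ be of contact type, and suppose that $X_K=X_{h_s(r)}$ on the end, where $\bd_s\bd_rh_s\le0$. If $u$ solves \eqref{eq:floer}, then $r\circ u$ is constant near any interior local maximum greater than $1$.

\item\label{A:gromov} \emph{Gromov compactness} \cite{IS00}. If $J_\nu\to J$ uniformly, then $J_\nu$-holomorphic spheres, or disks with boundary on $L$, of bounded area and lying in a fixed compact set, subconverge to a $J$-holomorphic stable map without loss of area.

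\item\label{A:floer} \emph{Transversality, compactness and gluing} \cite{Flo89b,HS95,Sch95,MS12}. Consider a smooth family of Floer equations on surfaces with compact boundary mapped to $L$, with regular non-degenerate data on the cylindrical ends, and with incidence conditions at marked points. After a generic perturbation of $K$ over an open subset of the domain, the moduli spaces are cut transversally, and their evaluation maps are transverse to any countable collection of given maps. Solutions of bounded energy in a fixed compact set subconverge, up to the breaking of Floer cylinders and the formation of bubbles obeying the same energy bound. If bubbles are excluded, zero-dimensional moduli spaces are finite, and the ends of one-dimensional ones correspond bijectively to broken configurations with rigid pieces. This includes families in which cylinders carrying regular non-degenerate data are stretched.
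\end{enumerate}

\subsection{Hamiltonian Floer cohomology}\label{sec:floer}
\subsubsection{The spectral invariant of the unit}
We recall the definition, in the conventions of \cite{AAC23}; see \cite{HS95,PSS96,FS07,Lan13} for the constructions. Fix a generic $J$ of contact type. An \emph{approximation} of $H$ is a Hamiltonian $F$ which is generic in $\Omega$ and equals $H+\delta r$ on the end, where $\delta>0$ is smaller than every Reeb period.

The complex $\cf(F)$ consists of the formal $\F_2$-sums of capped one-periodic orbits with finitely many terms below each action level. The differential counts Floer cylinders with input at $s=+\infty$, and increases the action. Fix a non-increasing function $\beta$ with $\beta(s)=1$ for $s\le-1$ and $\beta(s)=0$ for $s\ge0$. A \emph{plane} is a finite energy solution of \eqref{eq:floer} for $K=\beta(s)F_t$, perturbed generically inside $\Omega$ over $-1<s<0$. It caps the orbit at its negative end. The degree $|x|$ of a capped orbit is the expected dimension of the space of planes inducing its capping.

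The count of rigid planes is a cocycle $e_F$ of degree zero, which represents the \emph{unit}. Set:
\[
c(F)=\sup\Big\{\min_{x\in\xi}\cA_F(x):\ \xi\text{ is cohomologous to }e_F\Big\},
\]
where $x\in\xi$ means that $x$ is a term of $\xi$. It suffices to consider $\xi$ of degree zero. Then $c(1,\phi_t)=c(H)$ is the limit of $c(F)$ as $\max_\Omega|F-H|\to0$. It does not depend on $J$ or $\Omega$.

\subsubsection{Two reductions}\label{sec:reductions}
The number $c(1,\phi_t)$ is invariant under homotopies of $\phi_t$ with fixed endpoints; this is the usual consequence of continuity and of spectrality in the non-degenerate case \cite{Ush08}. We may therefore reparametrize time, which does not change $\Spec(H)$, so that:
\[
H_t=0\quad\text{for $t$ near $0\in\R/\Z$}.
\]
Moreover $c(1,\phi_t^{-1})=c(\bar H)$ for $\bar H_t=-H_{-t}$, since $\bar H$ generates the homotopic path $\phi_{1-t}\phi^{-1}$.

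Next, by \ref{A:max}, the cylinders and planes of an approximation stay in $\Omega$. This remains true if $\delta r$ is replaced by $\delta h(r)$, where $h(r)=r$ near $r=1$, $0<h'\le1$, and $h(r)=3-1/r$ for large $r$. The replacement creates no orbits, so it changes neither $\cf(F)$ nor $e_F$. We make it from now on. Thus $X_F$ is bounded, and $F$ is uniformly close to $H$ on all of $W$.

\subsection{Opening a slit in a Floer cylinder}\label{sec:slit}
In this subsection we assume that $\phi(L)\cap L$ is finite, possibly empty, and we fix a number $E_0$ with:
\[
\gamma(\phi_t)<E_0<\hbar(L).
\]

\subsubsection{Auxiliary data}
Let $k=\cl(L)$, and pick $k$ homogeneous classes of positive degree with non-zero product. By Poincar\'e duality and the maximality of $k$, the product is the top class. By \cite[Th\'eor\`eme III.2]{Tho54}, every mod $2$ homology class is represented by a map from a closed manifold. Our classes are therefore dual to smooth maps $f_j:P_j\to L$ with $\dim P_j<n$.

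In general position, each $f_j$ misses $L\cap\phi^{-1}(L)$, and $f_1\times\dots\times f_k$ is transverse to the diagonal $L\subset L^k$. The preimage $Q\subset P=P_1\times\dots\times P_k$ of the diagonal then consists of an odd number of points. Let $S\subset L$ be its image.

\begin{lemma}\label{lem:J}
After enlarging $\Omega$, there is an $\omega$-tame $J$ of contact type such that:
\begin{enumerate}
\item every $J$-holomorphic sphere, or disk with boundary on $L$, of area at most $E_0$ is constant;
\item each point of $S$ has a chart in which $(W,L,J)$ is an open part of $(\C^n,\R^n,i)$;
\item simple spheres, and simple chains of spheres starting on $S$, are cut transversally.
\end{enumerate}
\end{lemma}

The proof is in \S\ref{sec:J}. Fix such a $J$. Now let $\ell>0$ be arbitrary, put $T=\ell+2$, and let $\epsilon>0$ satisfy $\gamma(\phi_t)+4\epsilon\le E_0$. Choose approximations $F$ of $H$ and $G$ of $\bar H$, with uniform errors less than $\epsilon$, and degree zero cocycles $\xi\in\cf(F)$ and $\eta\in\cf(G)$ representing the units, such that:
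\begin{equation}\label{eq:optimal}
\cA_F(x)>c(H)-\epsilon\ \text{ for }x\in\xi,\qquad \cA_G(y)>c(\bar H)-\epsilon\ \text{ for }y\in\eta.
\end{equation}
Linear interpolation gives a Hamiltonian $K$ with:
\[
K_{s,t}=\begin{cases}-G_{-t}& s\le -T,\\ H_t&|s|\le\ell+1,\\ F_t& s\ge T,\end{cases}
\qquad\text{and}\qquad \int\sup_W|\bd_sK|\,\d s\,\d t<2\epsilon .
\]
We achieve transversality by a small compactly supported perturbation of $K$ over $\ell+1<|s|<T$. Note that the rotation $(s,t)\mapsto(-s,-t)$ turns the equation on the negative end into Floer's equation for $G$.

\subsubsection{The moduli spaces}
Let $\Sigma_0=\R\times\R/\Z$, with coordinate $z=s+it$. For $0<R\le\ell$, let $\Sigma_R$ be $\Sigma_0$ cut open along $[-R,R]\times\{0\}$. Using $\sqrt{z\mp R}$ as coordinates at the tips, the $\Sigma_R$ form a smooth family of Riemann surfaces with one boundary circle. Since $K$ vanishes near the slit, \eqref{eq:floer} is a smooth equation on $\Sigma_R$. Put:
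\[
\theta_j=\frac{2j}{k+1}-1,\qquad z_j=\theta_jR+i0 .
\]
Thus $z_1,\dots,z_k$ lie on the upper side of the slit, and they all equal $0$ when $R=0$.

For capped orbits $x$ of $F$ and $y$ of $G$, let $\cM_R(x,y)$ be the set of pairs $(u,q)$, where $q\in P$ and $u:\Sigma_R\to W$ solves \eqref{eq:floer}, such that:
\begin{enumerate}
\item $u(+\infty,t)=x(t)$, $u(-\infty,t)=y(-t)$, and $u(\bd\Sigma_R)\subset L$;
\item $u(z_j)=f_j(q_j)$ for $j=1,\dots,k$;
\item the disk formed by $u$ and the two cappings has zero area and zero Maslov index. For $R=0$ it is a sphere, and we ask for zero area and Chern number.
\end{enumerate}
The expected dimension is $-|x|-|y|$ for every $R$. Indeed, for $R>0$ the index is $n-|x|-|y|$ and (ii) lowers it by $kn-\dim P=n$. For $R=0$ the index is $2n-|x|-|y|$, and (ii) says that $q\in Q$ and that $u(0)$ is the corresponding point of $S$.

Integrating $|\bd_su|^2=\omega(\bd_su,\bd_tu)-\bd_s(K(u))+(\bd_sK)(u)$ along horizontal lines, and using (iii), gives:
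\begin{equation}\label{eq:energy}
E(u)=-\cA_F(x)-\cA_G(y)+\int(\bd_sK)(u)\,\d s\,\d t .
\end{equation}
In particular, for any two Floer cochains, only finitely many pairs of terms have a non-empty moduli space for some $R$. Set:
\[
\cM_R=\bigsqcup_{x\in\xi,\ y\in\eta}\cM_R(x,y).
\]
By \eqref{eq:optimal} and \eqref{eq:energy}, its elements have energy at most $\gamma(\phi_t)+4\epsilon\le E_0$. Hence no bubbles form in $\cM_R$. We check in \S\ref{sec:C0} that, in all the moduli spaces used here, solutions of bounded energy stay in a compact subset of $W$.

\subsubsection{Cylinders through a point}
\begin{lemma}\label{lem:odd}
The set $\cM_0$ has an odd number of elements.
\end{lemma}
\begin{proof}
Fix $q\in Q$, with image $p\in S$. For $|x|+|y|=0$, let $N(x,y)\in\F_2$ count the elements of $\cM_0(x,y)$ with this $q$; these are cylinders with $u(0)=p$. Extend $N$ bilinearly. As $\#Q$ is odd, it suffices to show that $N(\xi,\eta)=1$. In this proof the energy may exceed $E_0$, but the domains have no boundary, and semipositivity excludes sphere bubbles; see \S\ref{sec:spheres}.

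The ends of the one-dimensional spaces $\cM_0(x,y)$ give $N(\d x,y)=N(x,\d y)$. Thus $N$ descends to cohomology, and $N(\xi,\eta)=N(e_F,e_G)$. For $\sigma\ge0$ consider:
\[
K^\sigma=\beta(s-\sigma)\,\beta(-s-\sigma)\,K,
\]
perturbed generically for $\sigma>0$, in such a way that for large $\sigma$ it agrees near $s=\pm\sigma$ with the data defining the planes. Finite energy solutions for $K^\sigma$ extend to spheres. Consider the one-manifold of pairs $(\sigma,u)$, where $u$ is such a sphere, with zero area and Chern number, and $u(0)=p$. The energy equals $\int(\bd_sK^\sigma)(u)$, which is bounded uniformly in $\sigma$ because $K$ is bounded.

Since $K^0=0$, the boundary of this manifold is the constant sphere at $p$, which is regular. Its ends occur as $\sigma\to\infty$, and correspond to a rigid cylinder through $p$ with a rigid plane attached at each end. These configurations are counted by $N(e_F,e_G)$, which is therefore $1$.
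\end{proof}

\subsubsection{Short slits}
We now show that $\cM_0$ is the boundary at $R=0$ of the family $\cM_R$. Suppose that $(u_\nu,q_\nu)\in\cM_{R_\nu}$ and $R_\nu\searrow0$. There are no bubbles, so along a subsequence $q_\nu\to q$, and $u_\nu$ converges smoothly on compact subsets of $\Sigma_0\setminus\{0\}$ to a solution $v$. The singularity of $v$ at $0$ is removable.

\begin{lemma}\label{lem:compact}
The convergence $u_\nu\to v$ is uniform near the slit. Consequently $v(0)=f_j(q_j)$ for all $j$, and no area or index is lost at the slit.
\end{lemma}
\begin{proof}
Use the coordinate $\zeta\in[0,\infty)\times\R/2\pi\Z$ given by $z=R_\nu\cosh\zeta$. For small $\rho$, the map $u_\nu$ is $J$-holomorphic on the annulus $U=\{\mathrm{Re}\,\zeta\le\log(2\rho/R_\nu)\}$. The inner boundary of $U$ is the slit, and its outer boundary tends to the circle $|z|=\rho$. Let $\lambda$ be the maximum of $|\d u_\nu|$ on $U$, measured in the coordinate $\zeta$.

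Then $\lim_{\rho\to0}\limsup_\nu\lambda=0$. Otherwise, by translating, and rescaling if the derivative is unbounded, we would obtain a non-constant holomorphic cylinder, half-cylinder, plane or half-plane of area at most $E_0$, with boundary (if any) on $L$. After removal of singularities this contradicts Lemma \ref{lem:J}(i).

The images of the circles $\mathrm{Re}\,\zeta=\mathrm{const}$ have length at most $2\pi\lambda$, so they bound a continuous family of small disks. By Stokes' theorem, $u_\nu|_U$ has area $O(\lambda^2)$. By \ref{A:mono}, its image lies within $O(\lambda)$ of its two boundary circles. Being connected, the image has diameter $O(\lambda)$. The outer circle is close to $v(0)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:collar}
Each $(v,q)\in\cM_0$ is the endpoint of an arc of elements of $\cM_R$, parametrized by small $R\ge0$. A sequence as above which converges to $(v,q)$ without breaking eventually lies on this arc.
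\end{lemma}
\begin{proof}
Take a chart at $v(0)$ as in Lemma \ref{lem:J}(ii). Let $D$ be a small closed disk centered at $0$, on which $K=0$ and which $v$ maps into the chart. Let $\mathcal O$ be the Banach space of holomorphic maps $g:D\to\C^n$ of class $W^{1,3}$ with $g(0)\in\R^n$. Each $g\in\mathcal O$ is uniquely of the form $a+izb$, where $a$ and $b$ are holomorphic with real Taylor coefficients. Define:
\[
g_R=a+iw_Rb,\qquad w_R(z)=\sqrt{z^2-R^2},
\]
using the branch which is holomorphic off the slit and asymptotic to $z$. Then $g_0=g$. On the slit we have $w_R(s\pm i0)=\pm i\sqrt{R^2-s^2}$, so $g_R$ is real there.

Conversely, let $u$ be holomorphic on the slit disk, smooth up to the boundary, and real on the slit. Write $u^*(z)=\overline{u(\bar z)}$, and put:
\begin{equation}\label{eq:inverse}
a=\frac{u+u^*}{2},\qquad b=\frac{u-u^*}{2iw_R}.
\end{equation}
Both functions take the same values on the two sides of the slit. They are bounded near the tips, where $w_R$ is a local coordinate and $u-u^*$ vanishes. Hence they extend holomorphically to $D$. Since $a^*=a$ and $b^*=b$, we get $u=g_R$ for a unique $g\in\mathcal O$.

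Therefore the elements of $\cM_R$ near $(v,q)$ are the triples $(u',g,q')$, with $u'$ a $W^{1,3}$ map on $\Sigma_0\setminus D$ close to $v$, which solve:
\begin{equation}\label{eq:system}
\begin{gathered}
\bd_su'+J(\bd_tu'-X_K)=0,\qquad (u'-g_R)|_{\bd D}=0,\\
a(\theta_jR)-R\sqrt{1-\theta_j^2}\;b(\theta_jR)-f_j(q_j')=0\quad(j=1,\dots,k).
\end{gathered}
\end{equation}
The second equation takes values in the space of traces of $W^{1,3}$ maps. By elliptic regularity, the two pieces of a solution fit together smoothly. The system \eqref{eq:system} is defined on a fixed Banach manifold, and it depends smoothly on $R$, including at $R=0$.

Let $\mathbf D$ be the linearized Floer operator at $v$. Since $v$ is rigid and regular, $\mathbf D$ is an isomorphism from the $W^{1,3}$ sections vanishing at $0$ onto $L^3(\Sigma_0)$. The linearization of \eqref{eq:system} at $R=0$ is:
\[
(\dot u,\dot g,\dot q)\mapsto\Big(\mathbf D\dot u,\ (\dot u-\dot g)|_{\bd D},\ \big(\dot g(0)-\d f_j(\dot q_j)\big)_j\Big).
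\]
By transversality to the diagonal, the third component is onto $(\R^n)^k$, with kernel $\{\dot g(0)=0,\ \dot q=0\}$. On this kernel the second component is onto. Their common kernel consists of the sections over $\Sigma_0$ which vanish at $0$ and are holomorphic on $D$, and $\mathbf D$ maps these isomorphically onto $L^3(\Sigma_0\setminus D)$. So the linearization is invertible, and the implicit function theorem gives a locally unique arc of solutions.

Finally, let $u_\nu\to v$ without breaking. Then the convergence holds in $W^{1,3}$ outside $D$. By Lemma \ref{lem:compact}, $u_\nu$ eventually maps the slit disk into the chart. The functions \eqref{eq:inverse} converge near $\bd D$, and hence on $D$ by Cauchy's formula. Thus local uniqueness applies.
\end{proof}

\subsubsection{Long slits}
\begin{prop}\label{prop:long}
The set $\cM_\ell$ is non-empty.
\end{prop}
\begin{proof}
By \ref{A:floer} and Lemmas \ref{lem:compact} and \ref{lem:collar}, the union of the $\cM_R$ for $0\le R\le\ell$ is a one-manifold with boundary $\cM_0\sqcup\cM_\ell$, and it is compact up to the breaking of Floer cylinders. If $m\ge1$ cylinders break off, the main component lies in some $\cM_R(x',y')$ with $|x'|+|y'|\ge m$. For dimension reasons, this forces $0<R<\ell$ and $m=|x'|+|y'|=1$.

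For such $x',y'$, let $N'(x',y')\in\F_2$ count the elements of $\bigcup_{R}\cM_R(x',y')$. The count is finite by the same compactness argument, since breaking only lowers the energy bound given by \eqref{eq:energy}. Modulo $2$, the number of ends of our one-manifold is then:
\[
N'(\d\xi,\eta)+N'(\xi,\d\eta)=0 .
\]
Hence $\#\cM_\ell\equiv\#\cM_0\equiv1$, by Lemma \ref{lem:odd}.
\end{proof}

\subsection{From long strips to action values}
\subsubsection{A fixed isotopy}
\begin{prop}\label{prop:values}
If $\phi(L)\cap L$ is finite and $\gamma(\phi_t)<\hbar(L)$, then the interval $I=[c(H),-c(\bar H)]$, of length $\gamma(\phi_t)$, contains $k+1$ points of the closure of $\Spec(H)$.
\end{prop}
\begin{proof}
Take $(u,q)\in\cM_\ell$. For $|s|<\ell$, the path $u(s,\cdot):[0,1]\to W$ has endpoints on $L$. It is capped by the part of $u$ to the left of $s$, together with the capping of $y$. Let $A(s)$ be its action. The computation giving \eqref{eq:energy}, applied on either side of $s$, shows that $\cA_F(x)-2\epsilon\le A(s)\le-\cA_G(y)+2\epsilon$. Hence:
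\[
c(H)-3\epsilon\le A(s)\le -c(\bar H)+3\epsilon,\qquad A'(s)=-\int_0^1|\bd_tu-X_H(u)|^2\,\d t .
\]

Now let $\ell\to\infty$ and $\epsilon\to0$ along a sequence, keeping $J$ and the $f_j$ fixed. Put $s_j=\theta_j\ell$ for $j=0,\dots,k+1$. Since $\int|A'|\le E_0$, there are $\tau_j\in[s_j+1,s_{j+1}-1]$, for $j=0,\dots,k$, with $A'(\tau_j)\to0$. The paths $u(\tau_j,\cdot)$ solve Hamilton's equation up to an error which tends to zero in $L^2$. Along a subsequence, they converge in $W^{1,2}$ to chords, and $A(\tau_j)\to a_j\in I$. Extending their cappings by thin strips gives cappings of the limit chords whose actions tend to $a_j$. Thus $a_0\ge\dots\ge a_k$ lie in the closure of $\Spec(H)$.

Suppose that $a_{j-1}=a_j$. Then the energy of $u$ on $[s_j-1,s_j+1]\times[0,1]$ tends to zero. After translation, a subsequence converges on a smaller rectangle to an $s$-independent solution, that is, to a chord. Since $u(s_j,0)\in f_j(P_j)$, this chord starts on $f_j(P_j)$. But $f_j$ misses $L\cap\phi^{-1}(L)$. Hence the $a_j$ are distinct.
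\end{proof}

\subsubsection{Changing the isotopy}\label{sec:shift}
We recall the standard fact that, if $H'$ generates another isotopy $\phi_t'$ ending at $\phi$, then $\Spec(H')$ is a translate of $\Spec(H)$. Follow $\phi_t'$ and then return along $\phi_t$. This is a Hamiltonian loop, and it has a contractible orbit: a constant one if $W$ is open, and one provided by the non-vanishing of Floer cohomology \cite{PSS96} if $W$ is closed. Transport a capping of this orbit along paths in $W$. Every orbit is a critical point of the action, so each receives a capping with one and the same action $\kappa$. Attaching these cappings turns capped chords of $H$ into capped chords of $H'$, and conversely. Thus $\Spec(H')=\Spec(H)+\kappa$.

\subsubsection{Proof of Theorem \ref{thm:main}}
The set $\phi(L)\cap L$ is compact, so there is nothing to prove if it is infinite. Suppose it is finite. By Proposition \ref{prop:values} and \S\ref{sec:shift}, for every $\phi'_t$ ending at $\phi$ with $\gamma(\phi_t')<\hbar(L)$, the closure of $\Spec(H)$ has $k+1$ points in an interval of length $\gamma(\phi'_t)$. In particular $\Spec(H)\ne\emptyset$, so $\phi(L)$ meets $L$.

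Suppose $\Gamma$ is discrete. Then $\Spec(H)$ and its set of differences are finite unions of cosets of $\Gamma$, so both are closed and discrete. Some $(k+1)$-element subset of $\Spec(H)$ therefore has least diameter. This diameter is at most every $\gamma(\phi'_t)$ as above, and hence at most $\gamma(\phi)$.

Otherwise $\Gamma$ is dense in $\R$, and so is $\Spec(H)$. It is then enough to see that $\gamma(\phi)>0$. Since $\phi\neq\mathrm{id}$, it displaces a small Lagrangian torus $L'$. The first assertion of the theorem, applied to $L'$, gives $\gamma(\phi)\ge\hbar(L')>0$. \qed

\subsection{A priori estimates and semipositivity}
It remains to supply the three verifications postponed in \S\ref{sec:slit}.

\subsubsection{Proof of Lemma \ref{lem:J}}\label{sec:J}
Start from a tame $J$ of bounded geometry with $\hbar(J,L)>E_0$. Every disk with boundary on $L$, and every sphere of positive area, meets $\Omega$, because $\omega$ is exact on the end. By \ref{A:mono}, there is a compact neighbourhood of $\Omega$ which such a holomorphic curve of area at most $E_0$ cannot leave, however $J$ is changed outside it. We can therefore make $J$ of contact type outside a larger domain, which we rename $\Omega$, while keeping (i).

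Now \ref{A:max} confines all non-constant disks and spheres to $\Omega$. By \ref{A:gromov}, property (i) survives $C^0$-small changes of $J$ inside $\Omega$. Near $p\in S$, choose coordinates centered at $p$ in which $L=\R^n$ and $J(0)=i$. Replace the matrix $J(x)$ by $J(\chi(x)x)$, where $0\le\chi\le1$ vanishes near $0$ and equals $1$ outside a tiny ball. This change is $C^0$-small, so it preserves tameness and (i), and it achieves (ii).

Finally, no non-constant sphere is contained in the end or in a small neighbourhood of $S$. A generic small perturbation supported away from these sets thus achieves (iii), by \cite[Chapters 3 and 6]{MS12}. \qed

\subsubsection{Solutions stay in a compact set}\label{sec:C0}
Let $u$ be one of the solutions considered in \S\ref{sec:slit}, for $K$ or $K^\sigma$, with a given energy bound. Some point of the connected region $|s|\le T$ is mapped to $L$. The graph of $u$ in $\Sigma_0\times W$ is holomorphic for the structure which equals $J$ on $TW$ and sends $\bd_s$ to $\bd_t+X$, where $X$ is the Hamiltonian vector field. As $X$ is bounded, this structure is uniformly tamed by $\omega+C\,\d s\wedge\d t$ for large $C$. The area of the graph over $|s|\le T+1$ is bounded in terms of $T$ and $E(u)$.

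If $u$ reaches distance $m\in\mathbb N$ from $L$ over $|s|\le T$, then it attains each of the distances $1,\dots,m$ there. The corresponding points of the graph are the centers of disjoint balls of a fixed radius which miss its boundary. By \ref{A:mono}, $m$ is bounded. The same argument applies to the rectangles in the proof of Proposition \ref{prop:values}.

On $s\ge T$ the radial part of the Hamiltonian is $\delta h(r)$ or $\beta(s-\sigma)\delta h(r)$, so \ref{A:max} applies. At $s=+\infty$, either $u$ converges to an orbit in $\Omega$, or it extends holomorphically. Hence the bound on $r\circ u$ at $s=T$ holds for all $s\ge T$. The negative end is symmetric. All these bounds are uniform in $R$, in $\sigma$, and under small perturbations.

\subsubsection{Sphere bubbles in Lemma \ref{lem:odd}}\label{sec:spheres}
This is the dimension count of \cite{HS95}, with a point constraint. By semipositivity and Lemma \ref{lem:J}(iii), no holomorphic sphere has negative Chern number, and the non-constant ones with Chern number zero sweep out a set of codimension at least $4$. Suppose that bubbles of total Chern number $m\ge0$ form in a moduli space of dimension at most $1$, and let $u$ be the main component of the limit.

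If $u(0)=p$, the configuration without its bubbles has expected dimension at most $1-2m$, so $m=0$. Such configurations sweep out a set of dimension at most $3$, which generically misses the spheres of Chern number zero.

If $u(0)\ne p$, a chain of bubbles joins $p$ to $u(0)$. Passing to an underlying simple chain, the possible endpoints form a set of dimension at most $2m-2$. On the other hand, $u(0)$ ranges over a set of dimension at most $2n+1-2m$. These dimensions add up to less than $2n$, so the two sets are generically disjoint. In both cases bubbling is excluded.

\end{document}
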